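\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\mA}{\bm{A}}
\newcommand{\mV}{\bm{V}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Real counterexamples to Bapat's $q$-permanent conjecture\\
and a sharp inequality in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

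\begin{document}
\maketitle

\begin{abstract}
Bapat (1992) conjectured that the $q$-permanent $\per_q(\mA)$ of a non-diagonal positive definite matrix increases strictly as $q$ runs from $-1$, where it is the determinant, to $1$, where it is the permanent.
We show that this is false even for real symmetric matrices, by perturbing an explicit matrix of rank three whose $q$-permanent has negative derivative at $q=1$.
We then determine how negative this derivative can be in rank two.
Over $n\times n$ complex positive semidefinite matrices of rank at most two, the infimum of its ratio to $\binom n2\per(\mA)$ tends to $\frac12-\frac{\pi^2}{16}<0$.
Both results come from writing permanents as apolar inner products and the derivative in terms of squared norms of explicit forms, which in rank two reduce to transvectants.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Monotonicity of the \texorpdfstring{$q$}{q}-Permanent}

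For a permutation $\sigma\in\calS_n$, let $\inv(\sigma)$ count the pairs $i<j$ with $\sigma(i)>\sigma(j)$.
The \emph{$q$-permanent} of $\mA\in\bC^{n\times n}$ is
\[
\per_q(\mA):=\sum_{\sigma\in\calS_n}q^{\inv(\sigma)}\prod_{i=1}^n\mA_{i,\sigma(i)}.
\]
At $q=-1,0,1$ it equals the determinant, the product of the diagonal entries, and the permanent.
When $\mA$ is positive semidefinite, the inequalities of Hadamard and Marcus say that these three values are in non-decreasing order.
Moreover, a theorem of Bo\.zejko and Speicher \cite{BS91} shows that $\per_q(\mA)\ge0$ on all of $[-1,1]$.
Bapat proposed that the two classical inequalities are instances of a single monotonicity.

\begin{conjecture}[Bapat \cite{Bap92}; see also \cite{BL94}]\label{conj:bapat}
If $\mA$ is Hermitian, positive definite and not diagonal, then $q\mapsto\per_q(\mA)$ is strictly increasing on $[-1,1]$.
\end{conjecture}

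The conjecture holds for $n\le3$ and for some sparse classes, such as tridiagonal matrices; see \cite{BL94,dF10,Mit20}.
Mitchell \cite{Mit20} showed that it is equivalent to its analogue for singular matrices, and proved that analogue in rank one.
Da Fonseca \cite{dF10} conjectured further that for real matrices the monotonicity continues past $q=1$.
Da Fonseca and Goyal \cite{dFG26} recently refuted this extension, by finding for each $r>1$ a real positive definite matrix with negative derivative at $q=r$.
Those points all lie outside Bapat's interval.

Our main result is that real matrices violate Conjecture~\ref{conj:bapat} itself.

\begin{theorem}\label{thm:main}
For every $n\ge5\cdot10^{15}$, there are a real symmetric positive definite $n\times n$ matrix $\mA$ with unit diagonal and a number $q_0\in(0,1)$ such that $q\mapsto\per_q(\mA)$ is strictly decreasing on $[q_0,1]$.
\end{theorem}
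\noindent
The proof is in Section~\ref{sec:real}.
It passes through Theorem~\ref{thm:rank-three}, which exhibits a matrix of rank three, with entries $2\cos(\theta_i-\theta_j)+\rho_i\rho_j$, whose $q$-permanent has negative derivative at $q=1$.

Even the weaker inequality $\per_q(\mA)\le\per(\mA)$ fails, and no constant factor repairs it.

\begin{corollary}
There is $q_0\in(0,1)$ such that, for each fixed $q\in[q_0,1)$, the ratio $\per_q(\mA)/\per(\mA)$ is unbounded over real positive definite matrices, and can grow exponentially in their order.
\end{corollary}
\begin{proof}
Take $\mA$ and $q_0$ from Theorem~\ref{thm:main}, so that the ratio exceeds $1$.
Inversions add over consecutive diagonal blocks, so $\per_q(\mA\oplus\bm B)=\per_q(\mA)\per_q(\bm B)$.
The direct sum of $m$ copies of $\mA$ therefore raises the ratio to the $m$th power.
\end{proof}

\begin{remark}
The order in Theorem~\ref{thm:main} is chosen so that every estimate can be checked by hand, and we have not tried to minimize it.
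We do not know whether real matrices of rank two can give counterexamples, or whether monotonicity holds on $[-1,0]$.
\end{remark}

\subsection{Matrices of Rank Two}

To measure the failure of monotonicity we use the following quantity.

\begin{definition}[Normalized slope]
For $n\ge2$ and an $n\times n$ positive semidefinite matrix $\mA$ with positive diagonal, set
\[
\kappa(\mA):=\frac{1}{\binom n2\per(\mA)}\cdot\frac{d}{dq}\per_q(\mA)\Big|_{q=1}.
\]
\end{definition}
\noindent
If $\mA$ has non-negative entries, then $\kappa(\mA)$ is the expected fraction of inverted pairs in a random permutation weighted by $\mA$.
It equals $0$ for diagonal matrices and $\frac12$ in rank one.
Conjecture~\ref{conj:bapat} would force $\kappa(\mA)\ge0$ always.
Our second result gives the correct lower bound in rank two.

\begin{theorem}\label{thm:rank-two}
Let $\kappa_n$ be the infimum of $\kappa(\mA)$ over $n\times n$ complex positive semidefinite matrices of rank at most two with positive diagonal.
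Then
\[
\kappa_n\ge\frac12-\frac{\pi^2}{16}\cdot\frac{n}{n-1}\quad\text{for all }n\ge2,
\qquad\text{and}\qquad
\lim_{n\to\infty}\kappa_n=\frac12-\frac{\pi^2}{16}=-0.1168\ldots
\]
\end{theorem}
\noindent
We prove this in Section~\ref{sec:rank-two}.

\subsection{Proof Techniques and Related Constructions}

Our starting point is the method of Kunisky, Spielman, and Yu \cite{KSY26}.
They write a rank-two permanent as an apolar inner product of products of linear forms, and use transvectants to turn a difference of permanental expressions into a sum of squares.
Their squares come from the symmetric part of the Clebsch--Gordan decomposition, that is, from the even transvectants.
Inversions are detected by the antisymmetric part, and the resulting squares enter the derivative with a negative sign (Theorem~\ref{thm:sos}).
The problem then becomes one of making these squares large.

A single coefficient is enough for this.
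If the linear forms are $x+w_iy$, ordered by $\re w_i$, that coefficient controls the mean difference $\Gamma$ of the numbers $\re w_i$.
If the product of the forms is also close to $x^n$ in norm, then $\kappa\le\frac12-\frac14\Gamma^2+o(1)$.
Points spread evenly over the Riemann sphere give $\Gamma\approx\frac\pi2$, which exceeds the threshold $\sqrt2$.
Real vectors spread evenly over the sphere in $\bR^3$ also exceed it, by a smaller margin.

Several ingredients have precedents.
Low-rank Gram matrices are the source of the counterexamples of Shchesnovich \cite{Shc16} and Drury \cite{Dru16,Dru17} to conjectures of Soules and of Bapat and Sunder; see \cite{Wan22} for a survey and \cite{Cha26} for a recent real example.
Drury's matrix in \cite{Dru16} is built from one ring of roots of unity, an idea developed further in \cite{SNC23}.
Polynomials with roots on many parallels of the sphere are used to control the apolar norm in \cite{BEMO21}.
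Theorem~\ref{thm:sos} follows directly from the Laplace expansion, and we claim no priority for it.
A computer-found complex counterexample to Conjecture~\ref{conj:bapat} may have circulated informally, though we have no reference for one.
Our claims of novelty concern the real case and Theorem~\ref{thm:rank-two}.

\section{Preliminaries on Homogeneous Polynomials}

We write $\ii$ for the imaginary unit and $|z|$ for the Euclidean norm of $z\in\bC^d$.
A \emph{form} is a homogeneous polynomial in $z_1,\dots,z_d$ with complex coefficients.

\subsection{Apolar Inner Product and Permanents}

\begin{definition}[Apolar inner product]
Declare distinct monomials to be orthogonal, and set $\|z_1^{\alpha_1}\cdots z_d^{\alpha_d}\|^2:=\alpha_1!\cdots\alpha_d!$.
Extend this to a Hermitian inner product that is linear in its first argument.
\end{definition}

The following standard facts can be checked on monomials; see \cite{Rez96} for background.

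\begin{proposition}\label{prop:apolar}
Let $f$ and $g$ be forms of degrees $m$ and $m+1$ in $d$ variables.
\begin{enumerate}
\item $\langle z_af,g\rangle=\langle f,\partial_ag\rangle$ for each $a\in[d]$.
\item $\sum_{a=1}^d\|z_af\|^2=(m+d)\|f\|^2$.
\item $\|f\|^2$ is $\frac{(m+d-1)!}{(d-1)!}$ times the mean of $|f(z)|^2$ over the unit sphere of $\bC^d$.
\end{enumerate}
\end{proposition}

We use the following notation throughout.
Let $\mA=\mV\mV^*$, where $\mV\in\bC^{n\times d}$ has no zero row.
Put
\[
\ell_i:=\sum_{a=1}^d\mV_{i,a}z_a,\qquad F:=\prod_{i=1}^n\ell_i,
\]
so that $\mA_{i,j}=\langle\ell_i,\ell_j\rangle$.
The next lemma is the Hermitian version, in any rank, of the permanent formula used in \cite{KSY26}.

\begin{lemma}\label{lem:per}
For $I,J\subseteq[n]$ of equal size,
$\big\langle\prod_{i\in I}\ell_i,\prod_{j\in J}\ell_j\big\rangle=\per(\mA_{I,J})$.
In particular, $\per(\mA)=\|F\|^2>0$.
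\end{lemma}
\begin{proof}
Move one factor $\ell_i$ across the inner product by part 1 of Proposition~\ref{prop:apolar}, and apply the product rule.
This gives the Laplace expansion of $\per(\mA_{I,J})$ along row $i$, so the claim follows by induction on $|I|$.
\end{proof}

\subsection{The First Transvectant}

For binary forms $P,Q$ in the variables $x,y$, the \emph{first transvectant} is
\[
\tau(P,Q):=\partial_xP\,\partial_yQ-\partial_yP\,\partial_xQ.
\]
We bound its norm using the following theorem.

\begin{theorem}[Lieb \cite{Lie66}; see {\cite[Theorem~1]{Wan22}}]\label{thm:lieb}
Let $\mA$ be positive semidefinite, $T\subseteq[n]$, and $r\ge0$.
The sum of $\prod_i\mA_{i,\sigma(i)}$ over those $\sigma$ that send exactly $r$ elements of $T$ outside $T$ is real and non-negative.
\end{theorem}

\begin{lemma}\label{lem:transvectant}
Let $d=2$ and $1\le k<n$, and put $P=\prod_{i\le k}\ell_i$ and $Q=\prod_{i>k}\ell_i$. Then
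\[
\|\tau(P,Q)\|^2\le k(n-k)\|F\|^2.
\]
\end{lemma}
\begin{proof}
Write $l=n-k$ and $\tau=\tau(P,Q)$.
Consider the pairs of forms $U=Q\nabla P$ and $W=P\nabla Q$, with inner products summed over the two components.
We have $U+W=\nabla F$.
By part 1 of Proposition~\ref{prop:apolar} and Euler's identity,
\[
\langle U,U+W\rangle=k\|F\|^2,\qquad\langle W,U+W\rangle=l\|F\|^2.
\]
By Lemma~\ref{lem:per},
\[
\gamma:=\langle U,W\rangle
=\sum_{i\le k<j}\mA_{i,j}\Big\langle\frac F{\ell_i},\frac F{\ell_j}\Big\rangle
=\sum_{\sigma\in\calS_n}\#\{i\le k:\sigma(i)>k\}\prod_{t=1}^n\mA_{t,\sigma(t)},
\]
so Theorem~\ref{thm:lieb} gives $\gamma\ge0$.
Euler's identity also gives $lU-kW=(y\tau,-x\tau)$.
Since $\tau$ has degree $n-2$, part 2 of Proposition~\ref{prop:apolar} yields
\begin{align*}
n\|\tau\|^2=\|lU-kW\|^2
&=l^2\big(k\|F\|^2-\gamma\big)+k^2\big(l\|F\|^2-\gamma\big)-2kl\gamma\\
&=nkl\|F\|^2-n^2\gamma.\qedhere
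\end{align*}
\end{proof}

\subsection{A Sum of Squares for the Derivative}

For two variables $z_a,z_b$, define the following form of degree $n-2$, which depends on the order of the rows of $\mV$:
\[
S_{ab}:=\sum_{i<j}\big(\mV_{i,a}\mV_{j,b}-\mV_{i,b}\mV_{j,a}\big)\frac{F}{\ell_i\ell_j}.
\]
Note that $S_{ba}=-S_{ab}$. When the variables have names such as $x,y$, we write $S_{xy}$.

\begin{theorem}\label{thm:sos}
With this notation,
\[
\binom n2\per(\mA)-2\,\frac{d}{dq}\per_q(\mA)\Big|_{q=1}=\sum_{a<b}\|S_{ab}\|^2.
\]
Equivalently,
\[
\kappa(\mA)=\frac12-\frac{1}{n(n-1)\|F\|^2}\sum_{a<b}\|S_{ab}\|^2.
\]
\end{theorem}
\begin{proof}
By the Cauchy--Binet formula and Lemma~\ref{lem:per},
\[
\sum_{a<b}\|S_{ab}\|^2=\sum_{i<j}\sum_{k<l}
\big(\mA_{i,k}\mA_{j,l}-\mA_{i,l}\mA_{j,k}\big)
\per\big(\mA_{[n]\setminus\{i,j\},[n]\setminus\{k,l\}}\big).
\]
For fixed $i<j$, the inner sum contains each product $\prod_t\mA_{t,\sigma(t)}$ exactly once.
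Its sign is $+$ if $\sigma(i)<\sigma(j)$ and $-$ otherwise.
After summing over $i<j$, this product has coefficient $\binom n2-2\inv(\sigma)$.
\end{proof}

\begin{definition}[Mean difference]
For $\xi\in\bR^n$, let $\Gamma(\xi):=\binom n2^{-1}\sum_{i<j}|\xi_i-\xi_j|$.
\end{definition}

\begin{corollary}\label{cor:gini}
Suppose that, for each $i$, two of the variables $x$ and $y$ have coefficients $\zeta_i$ and $\zeta_iw_i$ in $\ell_i$, where $|\zeta_i|=1$.
Suppose also that the numbers $\xi_i:=\re w_i$ are non-decreasing. Then
\[
\frac{\|S_{xy}\|^2}{n(n-1)}\ge\frac{n!}{4}\,\Gamma(\xi)^2.
\]
\end{corollary}
\begin{proof}
The coefficient of $x^{n-2}$ in $S_{xy}$ is $\zeta_1\cdots\zeta_n\sum_{i<j}(w_j-w_i)$.
The real part of the sum is $\binom n2\Gamma(\xi)$.
Hence $\|S_{xy}\|^2\ge(n-2)!\binom n2^2\Gamma(\xi)^2$.
\end{proof}

\section{Real Counterexamples: Proof of Theorem~\ref{thm:main}}\label{sec:real}

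Our matrices are built from concentric rings of equally spaced points. Put
\[
\rho(u):=\frac{\sqrt2\,u}{\sqrt{1-u^2}},\qquad0\le u<1.
\]

\begin{definition}[Ring matrix]
Fix integers $R\ge16$ and $K\ge1$, and let $n=(R+1)K$.
Define radii $r_0:=0$ and $r_j:=\rho\big(\frac{j-1}{R}\big)$ for $1\le j\le R$.
List the $n$ pairs $(r_j,2\pi s/K)$, for $0\le j\le R$ and $0\le s<K$, with multiplicity, as $(\rho_1,\theta_1),\dots,(\rho_n,\theta_n)$.
Choose the order so that the numbers $\xi_i:=\rho_i\cos\theta_i$ are non-decreasing, breaking ties arbitrarily.
The \emph{ring matrix} has entries
\[
\mA_{i,j}:=2\cos(\theta_i-\theta_j)+\rho_i\rho_j.
\]
\end{definition}
\noindent
This matrix is real and symmetric.
It is positive semidefinite of rank at most three, being the Gram matrix of the forms
\begin{equation}\label{eq:forms}
\ell_i=e^{\ii\theta_i}x+\rho_iy+e^{-\ii\theta_i}x'
\end{equation}
in three variables $x,y,x'$.

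\begin{theorem}\label{thm:rank-three}
The ring matrix with $R=4\cdot10^4$ and $K=10^{11}$ satisfies $\kappa(\mA)<-\frac1{200}$.
\end{theorem}

Two estimates are needed.
The first says that $F$ has nearly the same norm as $x^n+x'^n$, and is proved in Section~\ref{sec:norm}.

\begin{lemma}\label{lem:norm}
The product $F$ of the forms \eqref{eq:forms} satisfies
\[
\|F\|\le\sqrt{n!}\,\Big(\sqrt2+n\,4^{R+1}e^{-K/(32R)}\Big).
\]
\end{lemma}
\noindent
The second puts the mean difference above $\sqrt2$, and is proved in Section~\ref{sec:gini}.

\begin{lemma}\label{lem:gini}
The numbers $\xi_i=\rho_i\cos\theta_i$ satisfy
\[
\Gamma(\xi)\ge\Big(\frac R{R+1}\Big)^2\Big(\frac{49}{48}\sqrt2-\frac4{\sqrt R}-\frac{18}K\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rank-three}]
Corollary~\ref{cor:gini} applies to the pair $(x,y)$ with $w_i=\rho_ie^{-\ii\theta_i}$, and to the pair $(x',y)$ with $w_i=\rho_ie^{\ii\theta_i}$.
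In both cases $\re w_i=\xi_i$.
Dropping the third square in Theorem~\ref{thm:sos}, we get
\[
\kappa(\mA)\le\frac12-\frac{n!\,\Gamma(\xi)^2}{2\|F\|^2}.
\]
For the given parameters,
\[
\log n<36,\qquad(R+1)\log4<55454,\qquad\frac K{32R}=78125.
\]
The error term in Lemma~\ref{lem:norm} is thus below $e^{-22000}$, and $\|F\|^2<2.001\,n!$.
Since $\frac{49}{48}\sqrt2>1.4436$ and $4/\sqrt R=0.02$, Lemma~\ref{lem:gini} gives $\Gamma(\xi)>1.423$, so $\Gamma(\xi)^2>2.024$.
Therefore
\[
\kappa(\mA)<\frac12-\frac{2.024}{4.002}<-\frac1{200}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The matrix $\mA$ of Theorem~\ref{thm:rank-three} has order $4.0001\cdot10^{15}$, and its $q$-permanent has negative derivative at $q=1$.
This derivative is a polynomial in the entries, so it remains negative for the positive definite matrix $\mA+\varepsilon\bm I$ when $\varepsilon>0$ is small.
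Scaling rows and columns symmetrically to make the diagonal entries $1$ multiplies $\per_q$ by a positive constant independent of $q$.
Appending an identity block leaves $\per_q$ unchanged and gives every larger order.
Finally, a derivative that is negative at $q=1$ is negative on some interval $[q_0,1]$.
\end{proof}

\section{Rank-Two Matrices: Proof of Theorem~\ref{thm:rank-two}}\label{sec:rank-two}

In this section $d=2$, so Theorem~\ref{thm:sos} has the single square $\|S\|^2$, where $S:=S_{xy}$.
We first express $S$ through transvectants.

\begin{proposition}\label{prop:cuts}
Let $P_k=\prod_{i\le k}\ell_i$ and $Q_k=\prod_{i>k}\ell_i$. Then
\[
S=\frac2n\sum_{k=1}^{n-1}\tau(P_k,Q_k).
\]
\end{proposition}
\begin{proof}
Write $\ell_i=a_ix+b_iy$, and define the rational functions $g_i:=b_iF/(x\ell_i)$. Then
\[
(a_ib_j-b_ia_j)\frac F{\ell_i\ell_j}=g_j-g_i,
\]
so $S=\sum_i(2i-n-1)g_i$.
By the product rule, $\tau(P_k,Q_k)=\sum_{i\le k<j}(g_j-g_i)$. Summing over $k$ gives
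\[
\sum_{i<j}(j-i)(g_j-g_i)=\sum_ig_i\sum_j(i-j)=\frac n2\sum_i(2i-n-1)g_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank-two}]
We begin with the lower bound.
By Proposition~\ref{prop:cuts}, Lemma~\ref{lem:transvectant}, and the concavity of $\sqrt{t(n-t)}$,
\[
\frac{\|S\|}{\|F\|}\le\frac2n\sum_{k=1}^{n-1}\sqrt{k(n-k)}
\le\frac2n\int_0^n\sqrt{t(n-t)}\,dt=\frac{\pi n}4.
\]
Substituting into Theorem~\ref{thm:sos} gives the stated bound on $\kappa_n$.

Next we construct matrices that approach it.
Fix $R\ge2$, and write $n=RK+m$ with $0\le m<R$ and $K\geq 1$.
Let $r(t):=\sqrt{(1-t)/t}$ and $s_j:=r(j/R)$ for $1\le j\le R$.
Let $w_1,\dots,w_n$ consist of $m$ zeros and the numbers $s_je^{2\pi\ii h/K}$, for $1\le j\le R$ and $0\le h<K$.
Order them by their real parts $\xi_i$.
Take $\ell_i=x+w_iy$, so that $\mA_{i,j}=1+w_i\overline{w_j}$ and
\[
F=x^m\prod_{j=1}^R\big(x^K-(-s_jy)^K\big).
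\]
The $s_j$ are decreasing, $s_R=0$, and $(s_1\cdots s_j)^2=\binom{R-1}j$.
Hence the coefficient of $x^{n-jK}y^{jK}$ in $F$ has squared modulus at most $\binom{R-1}j^{K+2}$.
Using $\binom n{jK}\ge\binom Rj^K$, we obtain
\begin{equation}\label{eq:B}
\frac{\|F\|^2}{n!}\le1+\sum_{j=1}^{R-1}\binom{R-1}j^2\Big(1-\frac jR\Big)^K
\le1+\sum_{j=1}^{R-1}\big(R^2e^{-K/R}\big)^j.
\end{equation}
Theorem~\ref{thm:sos} and Corollary~\ref{cor:gini} give
\begin{equation}\label{eq:kappa-two}
\kappa(\mA)\le\frac12-\frac{n!\,\Gamma(\xi)^2}{4\|F\|^2}.
\end{equation}

Let $U$ and $\Theta$ be independent and uniform on $(0,1)$ and $(0,2\pi)$, and let primes denote independent copies.
As $n\to\infty$ with $R$ fixed, the right side of \eqref{eq:B} tends to $1$.
The $\xi_i$ stay bounded, and their empirical distribution converges to the law of $X_R:=r(\lceil RU\rceil/R)\cos\Theta$. Thus
\[
\limsup_{n\to\infty}\kappa_n\le\frac12-\frac14\big(\bE|X_R-X_R'|\big)^2.
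\]
As $R\to\infty$, $X_R$ converges almost surely to $X:=r(U)\cos\Theta$.
By Fatou's lemma, it remains to show that $\bE|X-X'|=\frac\pi2$.

The variable $r(U)e^{\ii\Theta}$ has planar density $\pi^{-1}(1+|w|^2)^{-2}$.
Its real part $X$ therefore has density $\frac12(1+t^2)^{-3/2}$ and distribution function $H(t)=\frac12\big(1+t/\sqrt{1+t^2}\big)$. Consequently,
\[
\bE|X-X'|=2\int_\bR H(t)\big(1-H(t)\big)\,dt=\frac12\int_\bR\frac{dt}{1+t^2}=\frac\pi2.\qedhere
\]
\end{proof}

\begin{remark}
The choice $R=2500$, $K=50000$, $m=0$ gives an explicit complex example.
Here \eqref{eq:B} yields $\|F\|^2<1.014\,n!$.
Each ring has mean zero, so the mean distance between the real parts in rings $j<j'$ is at least $(\frac2\pi-\frac\pi K)s_j>0.636\,s_j$.
Since $(1-t)r(t)$ is decreasing and has integral $\frac{3\pi}8$ over $(0,1)$,
\[
\Gamma(\xi)\ge\frac{1.272}{R^2}\sum_{j=1}^R(R-j)s_j
\ge1.272\Big(\frac{3\pi}8-\frac2{\sqrt R}\Big)>1.447.
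\]
By \eqref{eq:kappa-two}, $\kappa(\mA)<-0.015$.
\end{remark}

\section{Norm Estimate: Proof of Lemma~\ref{lem:norm}}\label{sec:norm}

For $z=(x,y,x')\in\bC^3$ and $r\ge0$, let $\mu_+,\mu_-$ be the roots of $\mu^2+ry\mu+xx'=0$, and put
\[
\Lambda_r(z):=\max\big\{|x|,|x'|,|\mu_+|,|\mu_-|\big\}.
\]
Note that $\Lambda_0(z)=\max\{|x|,|x'|\}$.
We first describe the contribution of one ring.

\begin{proposition}\label{prop:ring}
The following hold.
\begin{enumerate}
\item $\prod_{t^K=1}(tx+ry+t^{-1}x')=(-1)^{K-1}\big(x^K+x'^K-\mu_+^K-\mu_-^K\big)$.
\item $\frac1{2\pi}\int_0^{2\pi}\log|e^{\ii\theta}x+ry+e^{-\ii\theta}x'|\,d\theta=\log\Lambda_r(z)$.
\item $\Lambda_r(z)$ is non-decreasing in $r$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $x\ne0$ we have
\[
tx+ry+t^{-1}x'=\frac{(tx-\mu_+)(tx-\mu_-)}{tx}.
\]
Multiplying over the $K$th roots of unity and using $\mu_+\mu_-=xx'$ gives part 1, which extends to $x=0$ because both sides are polynomials.

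By Jensen's formula, the mean in part 2 is the logarithm of
\[
\frac{\max\{|x|,|\mu_+|\}\,\max\{|x|,|\mu_-|\}}{|x|}=\Lambda_r(z).
\]
If $x=0$, the roots are $0$ and $-ry$, and Jensen's formula gives the claim directly.

For part 3, the product $|\mu_+||\mu_-|=|xx'|$ does not depend on $r$.
The sum
\[
|\mu_+|^2+|\mu_-|^2=\tfrac12\big(r^2|y|^2+|r^2y^2-4xx'|\big)
\]
is non-decreasing in $r$, by the triangle inequality.
Hence the larger of the two moduli is non-decreasing.
\end{proof}

The function $\rho$ was chosen so that the rings approximate the uniform measure on the real sphere.
This gives the following bound for their product.

\begin{proposition}\label{prop:potential}
If $|z|=1$, then $\prod_{j=1}^R\Lambda_{r_j}(z)\le1$.
\end{proposition}
\begin{proof}
Put $\Phi(z):=\int_0^1\log\Lambda_{\rho(u)}(z)\,du$.
By part 3 of Proposition~\ref{prop:ring}, we have $\sum_{j=1}^R\log\Lambda_{r_j}(z)\le R\,\Phi(z)$.
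It therefore suffices to show that $\Phi(z)\le0$.

Make the unitary change of variables
\[
\hat z:=\Big(\frac{x+x'}{\sqrt2},\ \frac{\ii(x-x')}{\sqrt2},\ y\Big),
\]
and let $v=(\sqrt{1-u^2}\cos\theta,\sqrt{1-u^2}\sin\theta,u)$. Then
\[
v\cdot\hat z=\sqrt{\frac{1-u^2}2}\,\big(e^{\ii\theta}x+\rho(u)y+e^{-\ii\theta}x'\big).
\]
When $u$ and $\theta$ are independent and uniform, $v$ is uniform on the upper hemisphere in $\bR^3$.
The function $\log|v\cdot\hat z|$ is integrable and even in $v$.
By part 2 of Proposition~\ref{prop:ring}, $\Phi(z)$ thus differs by an absolute constant from the mean of $\log|v\cdot\hat z|$ over the whole sphere.
In particular, $\Phi$ is unchanged when a real orthogonal matrix is applied to $\hat z$.

The vectors $\re\hat z$ and $\im\hat z$ lie in a common real plane, so after such a transformation we may assume $y=0$.
Then $|\mu_\pm|=\sqrt{|xx'|}$, and $\Lambda_r(z)=\max\{|x|,|x'|\}\le1$ for every $r$.
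\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
By part 1 of Proposition~\ref{prop:ring},
\[
\pm F=\prod_{j=0}^R\big(x^K+x'^K-\mu_{j,+}^K-\mu_{j,-}^K\big),
\]
where $\mu_{j,\pm}$ are the roots belonging to $r_j$.
With the same sign, define the form $G:=\pm F-x^n-x'^n$.
At each point $z$, the value $G(z)$ is a sum of fewer than $4^{R+1}$ terms $\pm(t_0t_1\cdots t_R)^K$.
Here $t_j$ is one of the four choices $x,x',\mu_{j,+},\mu_{j,-}$, and the choices are neither all $x$ nor all $x'$.

Put $\delta:=1/(16R)$. We claim that each such term satisfies
\begin{equation}\label{eq:gap}
|t_0t_1\cdots t_R|\le\sqrt{1-\delta}\qquad\text{whenever }|z|=1.
\end{equation}
If $\Lambda_0(z)^2\le1-\delta$, this follows from $|t_j|\le\Lambda_{r_j}(z)$ and Proposition~\ref{prop:potential}.
Otherwise we may assume by symmetry that $|x|^2>1-\delta$, so that $|x'|,|y|<\sqrt\delta$.
We have $r_j^2\le2(R-1)^2/(2R-1)\le R$, and $R\ge16$. Hence
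\[
|\mu_{j,\pm}|\le r_j|y|+\sqrt{|xx'|}\le\sqrt{R\delta}+\delta^{1/4}\le\frac12.
\]
Thus every $t_j$ has modulus at most $1$, and every choice other than $x$ has modulus at most $\frac12$.
This proves \eqref{eq:gap}.

It follows that $|G|\le4^{R+1}e^{-K/(32R)}$ on the unit sphere.
By part 3 of Proposition~\ref{prop:apolar} and the inequality $(n+2)!/2\le n^2\,n!$,
\[
\|G\|\le\sqrt{n!}\;n\,4^{R+1}e^{-K/(32R)}.
\]
Since $\|x^n+x'^n\|=\sqrt{2\,n!}$, the triangle inequality completes the proof.
\end{proof}

\section{Mean Difference Estimate: Proof of Lemma~\ref{lem:gini}}\label{sec:gini}

We compare the $\xi_i$ with their continuous limit.
As before, $U$ and $\Theta$ are independent and uniform on $(0,1)$ and $(0,2\pi)$, and primes denote independent copies.

\begin{proposition}\label{prop:limit-gini}
The variable $X:=\rho(U)\cos\Theta$ satisfies $\bE|X-X'|\ge\frac{49}{48}\sqrt2$.
\end{proposition}
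\begin{proof}
For $|c|\le1$, let $h(c):=\bE|\cos\Theta-c|$.
Then $h(0)=\frac2\pi$, $h'(0)=0$, and $h''(c)=\frac2{\pi\sqrt{1-c^2}}\ge\frac2\pi$ on $(-1,1)$.
So $h(c)\ge\frac2\pi+\frac{c^2}\pi$.
Taking $c=\frac ba\cos\Theta'$, we find for $0\le b\le a$ with $a>0$ that
\[
\bE|a\cos\Theta-b\cos\Theta'|\ge\frac{2a}\pi+\frac{b^2}{2\pi a}.
\]
Since $\rho$ is increasing and $\rho(t)^2\ge2t^2$,
\begin{align*}
\bE|X-X'|
&\ge2\int_0^1\int_0^u\Big(\frac{2\rho(u)}\pi+\frac{t^2}{\pi\rho(u)}\Big)\,dt\,du\\
&=\frac{4\sqrt2}\pi\int_0^1\frac{u^2\,du}{\sqrt{1-u^2}}
+\frac{\sqrt2}{3\pi}\int_0^1u^2\sqrt{1-u^2}\,du
=\sqrt2+\frac{\sqrt2}{48}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gini}]
Let $U_R:=\lfloor RU\rfloor/R$ and $\Theta_K:=\frac{2\pi}K\lfloor\frac{K\Theta}{2\pi}\rfloor$.
The law of $Y:=\rho(U_R)\cos\Theta_K$ is the empirical distribution of those $\xi_i$ that come from rings $1,\dots,R$.
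Discarding the pairs that involve ring $0$ gives
\[
\Gamma(\xi)\ge\frac1{n^2}\sum_{i,j}|\xi_i-\xi_j|\ge\Big(\frac R{R+1}\Big)^2\,\bE|Y-Y'|.
\]
Because $\rho$ is increasing, $\rho(U_R)\le\rho(U)$ and $\bE\rho(U_R)\ge\int_0^{1-1/R}\rho$. Hence
\[
\bE|\rho(U)-\rho(U_R)|\le\int_{1-1/R}^1\rho(u)\,du
=\sqrt2\,\sqrt{\frac2R-\frac1{R^2}}\le\frac2{\sqrt R}.
\]
Also $\bE\rho(U)=\sqrt2$ and $|\cos\Theta-\cos\Theta_K|\le2\pi/K$, so
\[
\bE|X-Y|\le\frac2{\sqrt R}+\frac{2\sqrt2\,\pi}K\le\frac2{\sqrt R}+\frac9K.
\]
The lemma now follows from $\bE|Y-Y'|\ge\bE|X-X'|-2\,\bE|X-Y|$ and Proposition~\ref{prop:limit-gini}.
\end{proof}

\end{document}
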